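# Product Tori and Gauge Groups of the Closed Bosonic String

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the products of tori on which a toroidal vacuum of the closed bosonic string can be realized when a constant $B$ field is allowed. For $d\ge3$, every rational vacuum is T-dual to a product of indecomposable tori of any prescribed dimensions with sum $d$, provided at most one of these is odd. The remaining products occur exactly when the determinant of the chiral lattice is divisible by four. We deduce which gauge symmetries occur on each type of product. In $d=22$, all even types give the same gauge groups.

## 1 Introduction

The closed bosonic string has 26 dimensions, so a four-dimensional model must make 22 of them compact. The gauge group depends on how this is done. Even for flat tori, one may ask which features of the geometry it detects.

Mebarki, Taleb, Aissaoui, Belaloui and Haouchine [1] studied successive compactifications $T^{r_1}\times\cdots\times T^{r_n}$ with even $r_i$ and $\sum r_i=22$. They counted massless vectors at special radii and concluded that the group depends on the type $(r_1,\dots,r_n)$.

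The general toroidal vacuum has a metric and a $B$ field, and is described by a Narain lattice [2,3]. Simply laced groups arise on root-lattice tori [4]. The existence of a given group is a lattice embedding problem [5], which has been explored in detail for the heterotic string [6]. That approach does not control the shape of the torus. Rational vacua were characterized in [7] and classified for $d=2$ in [8]. The closest general result on products that we know is Wendland's: a rational torus of even dimension is a finite cover of a metric product of two-tori [9]. Passing to the quotient, however, generally changes the theory and its gauge group. Exact descriptions on products of circles are known for special families, such as code theories [10].

In this paper we find all the types in the T-duality class of every rational vacuum with $d\ge3$. We then find all the types on which each gauge symmetry occurs, without assuming rationality.

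Section 2 gives the formalism and the two theorems, and Section 3 their consequences. The constructions are carried out in Appendices A and B.

## 2 Formalism

Set $\alpha'=1$. A background on $\mathbb R^d/2\pi\mathbb Z^d$ consists of a positive definite matrix $G$ and an antisymmetric matrix $B$. Choose vectors $e^i$ with Gram matrix $\frac12G^{-1}$. A state with momentum $n\in\mathbb Z^d$ and winding $w\in\mathbb Z^d$ has

$$p_{L,R}=\sum_i(n-Bw\pm Gw)_i\,e^i. \tag{1}$$

These pairs form the even unimodular lattice $\Gamma$, with norm $p_L^2-p_R^2=2n\cdot w$. The mass is given by

$$\mathcal M^2=2p_L^2+4(N-1)=2p_R^2+4(\widetilde N-1).$$

There are always $2d$ massless vectors. There is one more for each *left root* ($p_L^2=2$, $p_R=0$) and each *right root* ($p_L=0$, $p_R^2=2$). By a *gauge symmetry* we mean the isomorphism class of $\Gamma$ together with these roots. It fixes both the gauge algebra and its charge lattice.

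Two backgrounds are *T-dual* if their lattices are related by $O(d)\times O(d)$. They then define the same theory.

A positive definite lattice is uniquely an orthogonal sum of indecomposable lattices [11, §105]. Hence a flat torus is uniquely a metric product of indecomposable tori $T^{r_i}$. We call the partition $(r_1,\dots,r_n)$ of $d$ its *type*. The field $B$ may have components between different factors.

We use the following standard facts [11].

- A lattice over $\mathbb Z_p$ has an orthogonal basis if $p$ is odd. If $p=2$, it is an orthogonal sum of lattices of rank at most two.
- A vector of unit norm splits off an integral $\mathbb Z_p$-lattice.
- Rational points of an affine space or a Grassmannian are dense in any finite product of its real and $p$-adic completions (weak approximation).

A subscript $p$ denotes completion. We write $s_v$ for the reflection in a vector or line $v$.

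### 2.1 Method 1: changing the duality frame

Call a background *rational* if $G$ and $B$ are rational. Then $\Gamma\subset V\oplus V$, where $V=\bigoplus\mathbb Qe^i$. The chiral lattices

$$\Lambda=\{x:(x,0)\in\Gamma\},\qquad \Lambda'=\{y:(0,y)\in\Gamma\}$$

are even and of rank $d$. By unimodularity, $\Gamma$ projects onto $\Lambda^*$ and $\Lambda'^*$, and

$$D:=\det\Lambda=\det\Lambda'=[\Gamma:\Lambda\oplus\Lambda'].$$

The integer $D$ is a duality invariant. It counts the irreducible modules of either chiral algebra.

**Theorem 1.** *Fix a rational background with $d\ge3$ and a partition $r$ of $d$.*

1. *If $r$ has at most one odd part, the background has a T-dual of type $r$.*
2. *If $r$ has at least two odd parts, it has a T-dual of type $r$ if and only if $4\mid D$.*

*Whenever a type occurs, it occurs for infinitely many non-isometric tori.*

We first translate this into a statement about lattices. For $\varphi\in O(V)$ put

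$$P(\varphi)=\{x\in V:(x,\varphi x)\in\Gamma\}. \tag{2}$$

**Lemma 1.** *A metric $G'$ belongs to a T-dual background if and only if $\frac12G'^{-1}$ is a Gram matrix of some $P(\varphi)$.*

*Proof.* The pure momentum states of a dual background form a primitive null sublattice of $\Gamma$ of rank $d$. Since $V$ is definite, its rational span is the graph of some $\varphi\in O(V)$. This proves one direction.

Conversely, let $x^i$ be a basis of $P(\varphi)$ with Gram matrix $\frac12G'^{-1}$. The vectors $(x^i,\varphi x^i)$ span a primitive null sublattice, so $\Gamma$ contains vectors $(\xi_j,\varphi\eta_j)$ dual to them. Since $\Gamma$ is even, we can add elements of that sublattice to make the dual vectors null and mutually orthogonal. Duality and nullity give

$$\xi_j-\eta_j=2\sum_iG'_{ij}x^i,\qquad \xi_j+\eta_j=-2\sum_iB'_{ij}x^i,$$

with $B'$ antisymmetric. The $2d$ vectors form a basis of $\Gamma$. After rotating the right movers by $\varphi^{-1}$, this is (1) for $(G',B')$. ∎

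A lattice and its dual decompose in the same way. Theorem 1 therefore concerns the decompositions of the lattices $P(\varphi)$.

*Proof of Theorem 1.* Suppose that $P(\varphi)$ has two indecomposable summands of odd rank. Over $\mathbb Z_2$ each has a summand of rank one. Call these $\mathbb Z_2x$ and $\mathbb Z_2x'$.

The functional $y\mapsto x\cdot y/x^2$ is integral on $P(\varphi)\otimes\mathbb Z_2$. By primitivity and unimodularity it is represented by some $(\xi,\varphi\eta)\in\Gamma_2$. Thus $\xi-\eta=x/x^2$, and evenness of $\Gamma$ gives

$$\xi^2-\eta^2=\frac{2\,\xi\cdot x-1}{x^2}\in2\mathbb Z_2 .$$

If $x$ belonged to $\Lambda_2$, the numerator would be odd and the denominator even. Hence $x\notin\Lambda_2$, and likewise $x'\notin\Lambda_2$. So $\Lambda_2^*/\Lambda_2$ has nonzero classes that are orthogonal for its nondegenerate pairing. This is impossible in a group of order one or two, and therefore $4\mid D$.

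The existence statements are proved in Appendix B, using Appendix A. ∎

### 2.2 Method 2: moving the moduli

We now keep only the gauge symmetry fixed. Let $M$ and $M'$ be the smallest primitive sublattices of $\Gamma$ containing the left and the right roots respectively. Put

$$a=d-\operatorname{rank}M,\quad b=d-\operatorname{rank}M',\quad \mu=|\det M|,\quad \mu'=|\det M'|.$$

Thus $a$ and $b$ count the $\mathfrak u(1)$ factors on the two sides. Call the symmetry *exceptional* in the following two cases:

- **(i)** $a=0$ and $4\nmid\mu$, or $b=0$ and $4\nmid\mu'$;
- **(ii)** $a=b=1$ and $\mu\mu'\equiv5\pmod 8$.

An even lattice of odd rank has even determinant, so case (ii) requires $d$ to be odd.

**Theorem 2.** *Let $d\ge3$, and take the gauge symmetry of any background on $T^d$, rational or not. If it is not exceptional, it occurs on every type. If it is exceptional, it occurs exactly on the types with at most one odd part.*

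*Proof.* A small deformation creates no new roots. Indeed, roots satisfy $p_L^2+p_R^2=2$, so only finitely many charges are candidates near a given background. For each of them, being a root is a closed condition.

The existing roots survive as long as $n=(B+G)w$ for left roots and $n=(B-G)w$ for right roots. These are rational affine equations in $(G,B)$, as is any prescribed block form of $G$. Rational solutions are dense, so we can move to a rational background with the same symmetry and the same block form. Refining a partition cannot decrease its number of odd parts. By Theorem 1, it remains to show that the symmetry occurs at a rational background with $4\mid D$ exactly when it is not exceptional.

If $a=0$ then $D=\mu$, and if $b=0$ then $D=\mu'$. This gives (i).

Now let $a,b\ge1$ and $K=M'^\perp\subset\Gamma$. The required background exists if and only if there is a primitive sublattice $X$ of rank $d$ with

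$$M\subset X\subset K,\qquad 4\mid\det X, \tag{3}$$

where $X$ may be indefinite or degenerate. For necessity, take $X=\Lambda$. For sufficiency, choose a rational $d$-plane between $M\otimes\mathbb Q$ and $K\otimes\mathbb Q$ that is close to $X$ over $\mathbb Q_2$ and close to the original plane $p_R=0$ over $\mathbb R$. It is the graph $n=(G+B)w$ of a rational background with the same roots. Its intersection with $\Gamma$ has a $\mathbb Z_2$-basis congruent modulo 4 to a basis of $X$, so $4\mid D$.

To decide (3), consider primitive sublattices $X_-\subset X_+$ whose ranks differ by two. Let $z_1,z_2$ be a basis of $X_+$ modulo $X_-$. For coprime $s,t$, Sylvester's determinant identity gives integers $\alpha,\beta,\gamma$ with

$$\det\big(X_-+\mathbb Z(sz_1+tz_2)\big)=\alpha s^2+2\beta st+\gamma t^2,\qquad \alpha\gamma-\beta^2=\det X_-\det X_+. \tag{4}$$

Modulo 2 this form is linear in $(s,t)$. Hence some intermediate primitive lattice has even determinant.

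Take $M\subset X_-\subset X_+\subset K$ of ranks $d-1$ and $d+1$. Suppose first that $d$ is even. The Gram matrix of an intermediate $X$ is alternating modulo 2, so its corank modulo 2 is even. An even determinant is then divisible by 4, and (3) can be met.

Suppose that $d$ is odd. Then $\alpha$ and $\gamma$ are even. The form (4) takes a value divisible by 4 at coprime $s,t$ unless $\alpha/2$, $\beta$ and $\gamma/2$ are all odd. This exception is equivalent to

$$\det X_-\det X_+\equiv3\pmod8. \tag{5}$$

If $a\ge2$, the observation after (4), applied in ranks $d-2$ and $d$, lets us choose $\det X_-$ even. If $b\ge2$, applied in ranks $d$ and $d+2$, it lets us choose $\det X_+$ even. In both cases (5) fails and (3) can be met. If $a=b=1$, then necessarily $X_-=M$ and $X_+=K$. As $K$ has signature $(d,1)$, we have $\det K=-\mu'$, and (5) is condition (ii). ∎

## 3 Results and conclusions

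For an even lattice $L$ write

$$\Gamma(L)=\{(x,y)\in L^*\oplus L^*:x-y\in L\}.$$

When $L$ is positive definite, this is a Narain lattice with $\Lambda=\Lambda'=L$. Let $q(v)=v^2/2$. If $v\in L$ is primitive and $q(v)\neq0$, then (2) gives $P(s_v)=\{x\in L^*:x\cdot v\in q(v)\mathbb Z\}$. If also $v\in2L^*$, it follows that

$$P(s_v)=\mathbb Z\,\tfrac v2\perp(L^*\cap v^\perp). \tag{6}$$

The same formula holds over $\mathbb Z_2$.

**a) The type of the product.** For $d=22$ there are 1002 types but only two lists of gauge symmetries (Table 1). Each of the 56 even types carries every symmetry that occurs anywhere on $T^{22}$. The other 946 types share one smaller list.

| Symmetry occurring on $T^{22}$ | All $r_i$ even | Some $r_i$ odd |
|---|---|---|
| A $\mathfrak u(1)$ factor on each side | occurs | occurs |
| A semisimple side, $D$ even | occurs | occurs |
| A semisimple side, $D$ odd | occurs | does not occur |

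**Table 1.** Dependence of the gauge symmetry on the type for $d=22$.

Let $\mathfrak g$ be simply laced and semisimple of rank $d\ge3$, with root lattice $Q$. In any realization of $\mathfrak g\oplus\mathfrak g$, with one copy on each side, $\mu$ divides $\det Q$. Equality holds for $\Gamma(Q)$. Hence *$\mathfrak g\oplus\mathfrak g$ occurs on a product of $d$ circles if and only if $4\mid\det Q$.*

For $\mathfrak{su}(N)$ with $N\ge4$, the condition is $4\mid N$. The algebra $\mathfrak e_8\oplus\mathfrak e_8$ occurs on a product of four two-tori, but on no eight-torus with a circle factor.

Case (ii) also occurs. The lattices $A_4\perp A_2(-1)\perp A_2(-1)$ and $\left(\begin{smallmatrix}6&3\\3&-6\end{smallmatrix}\right)$ have opposite discriminant forms. Gluing them gives a symmetry on $T^5$ with $a=b=1$ and $\mu\mu'=45$.

**b) The $B$ field.** If $B$ has no components between the factors, $\Gamma$ is an orthogonal sum and the gauge algebra is the sum of those of the factors. The dependence on the type in that case thus comes from the restriction on $B$. Among even types it disappears when the restriction is lifted.

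We have not used the numerical counts of [1]. An irreducible simply laced root system of rank $k\le22$ has $hk$ roots, with Coxeter number $h\le42$. So $T^{22}$ has at most $2(22+924)=1892$ massless vectors. The orders tabulated in [1] exceed this bound and cannot be dimensions of gauge groups on $T^{22}$.

**c) The radii.** The dual tori may be small in string units. For example, take $L=A_2\perp\mathbb Zv_0$ with $v_0^2=4$. This is a hexagonal torus times a circle, with $D=12$. Let $\alpha_i$ and $\omega_i$ be the simple roots and fundamental weights of $A_2$, and put $v=v_0-2\alpha_1+4\alpha_2$. By (6), $P(s_v)$ has the orthogonal basis

$$\tfrac12v,\qquad \omega_1+\tfrac12v_0,\qquad \omega_1+\omega_2-\tfrac12v_0,$$

with norms $15$, $\frac53$ and $3$. The same theory therefore lives on three orthogonal circles of squared radii $\frac1{30}$, $\frac3{10}$ and $\frac16$.

**d) The hypotheses.** Theorem 1 fails for $d=2$. The background $G=\left(\begin{smallmatrix}1&1/2\\1/2&3/2\end{smallmatrix}\right)$, $B_{12}=\frac12$ has $D=20$ and moduli $\tau=\rho=(1+i\sqrt5)/2$. Duality acts on the moduli by modular transformations, reflections and exchange [3]. None of these makes $\tau$ purely imaginary, so no dual torus is rectangular.

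Rationality is also needed in Theorem 1. There are only countably many duality frames, and in each one a block form of $G$ has positive codimension. A generic background therefore has only the type $(d)$.

## Appendix A

For $\varphi\in O(V_p)$, define $P_p(\varphi)$ by (2) with $\Gamma_p$ in place of $\Gamma$. Here we treat $p=2$.

**Lemma 2.** *If $4\mid D$, some $P_2(\varphi)$ has an orthogonal basis.*

*Proof.* **Step 1: a normal form.** We show that a rotation of the right movers turns $\Gamma_2$ into $\Gamma(L)$, where $L=\Lambda_2$. This is a form of Nikulin's lifting of discriminant isometries [5], and we give a direct argument.

In a split quadratic space of dimension $2k$ over $\mathbb F_2$, every $k$-dimensional subspace $Y$ has a totally singular complement. To see this, note that there are $2^{2k-1}+2^{k-1}$ singular vectors. This exceeds $|Y\cup Y^\perp|$, where for $k=1$ we use $Y=Y^\perp$. Choose a singular $z$ outside that union. Then $Y\cap z^\perp$ has dimension $k-1$ and embeds in the split space $z^\perp/z$. By induction it has a totally singular complement there, and the preimage of that complement is the one we need.

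Apply this to the image of $\Lambda'_2$ in $\Gamma_2/2\Gamma_2$. By Hensel's lemma the complement lifts to a null sublattice $\Pi$ with $\Gamma_2=\Pi\oplus\Lambda_2'$. The left projection maps $\Pi$ bijectively onto $L^*$, so $\Pi=\{(x,\theta x):x\in L^*\}$ for an isometry $\theta$. Integrality gives $\Lambda_2'\subset\theta L$. The inclusion $(L,0)\subset\Gamma_2$ gives $\theta L\subset\Lambda'_2$. Rotating the right movers by $\theta^{-1}$ yields $\Gamma(L)$.

We may now write

$$P_2(\varphi)=\{x\in L^*:\varphi x-x\in L\}.$$

This expression respects orthogonal sums of pairs $(L,\varphi)$.

**Step 2: the summands.** Let $U$ and $A$ have Gram matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The lattice $L$ is an orthogonal sum of copies of $U$, at most one $A$, and non-unimodular summands

$$\langle2^ku\rangle,\qquad U(2^k),\qquad A(2^k)\qquad(k\ge1,\ u\text{ a unit})$$

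[5,11]. In each non-unimodular summand $N$, choose a primitive vector $v_0$. In rank one take a generator, and in rank two take a vector with $q(v_0)=2^k$. Then $v_0\in2N^*$ and $v_0/q(v_0)\in N^*$. By (6), each such $N$ admits a diagonal $P_2$.

Call a lattice *good* if it admits a diagonal $P_2$ with some diagonal entry in $\mathbb Z_2$.

If $H$ is good, so is $H\perp U$. Indeed, let the integral entry be $2^ju$. On the standard basis of $U$, take $\varphi e=2^je$ and $\varphi f=2^{-j}f$. This contributes $U(2^j)$ to $P_2$. The lattice $\langle u\rangle\perp U$ is diagonal with unit entries: if $z^2=u$, then $z+e$ and $z-uf$ are orthogonal and have unit norm. Scaling by $2^j$ proves the claim.

It therefore suffices to find a good summand of $L$ whose complement is a sum of copies of $U$ and non-unimodular summands.

**Step 3: some $N$ is not of the form $\langle2u\rangle$.** Then $q(v_0)$ is even. Since $(v_0/2)^2=q(v_0)/2$, formula (6) shows that $N$ is good. This suffices if $A$ is absent.

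Otherwise put $H=N\perp A$ and $v=v_0+2w$, with $w\in A$ primitive. Replacing $w$ by $3w$ if necessary, we have $q(v)\ne0$. The vector $v$ is primitive, lies in $2H^*$ and has $q(v)$ even. With $y=v_0/q(v_0)$, so that $y\cdot v_0=2$, we find

$$H^*\cap v^\perp=(N^*\cap v_0^\perp)\perp\{z-(z\cdot w)y:z\in A\}.$$

The first summand has rank at most one. The bilinear form of the second, divided by $y^2=2/q(v_0)$, is

$$\tfrac12q(v_0)\,z\cdot z'+(z\cdot w)(z'\cdot w).$$

This form is integral, and any $z$ with $z\cdot w=1$ has unit norm for it. So the second summand is diagonal too. By (6), $H$ is good.

**Step 4: every $N$ is of the form $\langle2u_i\rangle$.** There are at least two of these summands, because $4\mid D$. Let $e_i$ be their generators.

If $A$ is present, choose $w\in A$ with $q(w)=-u_1$. This is possible because $s^2+st+t^2$ represents every 2-adic unit. The vector $e_1+w$ is null and has product 1 with some vector of $A$. Hence $\langle2u_1\rangle\perp A\cong\langle2u_1'\rangle\perp U$ for a unit $u_1'$, and we may assume that $A$ is absent.

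Take $v=e_1+e_2$ or $v=e_1+3e_2$, with $q(v)\ne0$. Then $q(v)$ is even, and (6) shows that $\langle2u_1\rangle\perp\langle2u_2\rangle$ is good. ∎

## Appendix B

We prove the existence statements of Theorem 1. Assume that $d\ge3$, and that either $r$ has at most one odd part or $4\mid D$.

Weak approximation alone does not suffice, since it introduces denominators at new primes. We control all those primes by seeking $\varphi$ in the form $\psi s_\ell$.

We use three observations.

- **(O1)** $P_p(\varphi)$ is locally constant in $\varphi$. It lies in $\Lambda_p^*$, and it equals $P_p(\varphi')$ whenever $(\varphi-\varphi')\Lambda_p^*\subset\Lambda'_p$.
- **(O2)** If $p\nmid D$, then $\Lambda_p$ and $\Lambda_p'$ are unimodular and $P_p(\varphi)=\Lambda_p\cap\varphi^{-1}\Lambda'_p$.
- **(O3)** If $p$ is odd, $L$ is a unimodular $\mathbb Z_p$-lattice of rank at least 3, and $u\ne0$, then $L\cap u^\perp$ contains a vector of unit norm. Indeed, its reduction is a hyperplane of $L/pL$, which is too large to be totally isotropic.

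**Step 1: local data.** Divide $\{1,\dots,d\}$ into consecutive intervals $I_i$ of lengths $r_i$. Whenever $j$ and $j+1$ lie in the same interval, choose a prime $p_j\nmid2D$ with $\Lambda_{p_j}=\Lambda'_{p_j}$. Take these primes distinct. Let $S_0$ consist of them and the primes dividing $2D$.

A *configuration* at $p$ is an element $\varphi\in O(V_p)$ together with an orthogonal decomposition $V_p=\ell_1\perp\dots\perp\ell_d$ into lines. Let $\pi_J$ be the orthogonal projection onto $\sum_{j\in J}\ell_j$. The configuration *splits at $J$* if $\pi_J$ preserves $P_p(\varphi)$. It is *admissible* if:

- it splits at every $I_i$;
- when $p=p_j$, it splits at no $J$ containing exactly one of $j$ and $j+1$.

The endomorphism ring of a $p$-adic lattice is open and closed. By (O1), admissibility is therefore an open condition.

An admissible configuration exists at $p=2$. If $4\mid D$, use Lemma 2. If $r$ has at most one odd part, take any $\varphi$ and decompose $P_2(\varphi)$ into pieces of rank at most two. Pair up the pieces of rank one, group the results into summands of ranks $r_i$, and choose orthogonal lines in their spans. Let $\varepsilon$ be the determinant of the chosen $\varphi$.

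At an odd prime dividing $D$, take any $\varphi$ of determinant $\varepsilon$ and an orthogonal basis of $P_p(\varphi)$.

At $p=p_j$, take $\varphi\in O(\Lambda_p)$ of determinant $\varepsilon$, so that $P_p(\varphi)=\Lambda_p$. Since $d\ge3$, this lattice splits off a hyperbolic plane with standard basis $e,f$. Let $\ell_j$ and $\ell_{j+1}$ be spanned by $e\pm pf$, and take the other lines from an orthogonal basis of the complement. If $J$ separates $j$ from $j+1$, then $\pi_Jf=\pm(e\pm pf)/(2p)\notin\Lambda_p$. So this configuration is admissible.

**Step 2: the choice of $\psi$.** Let $\Omega_p\subset O(V_p)$ be the open set of those $\psi$ for which $(\psi s_{\ell_d};\ell_1,\dots,\ell_d)$ is admissible for some choice of lines. We claim that some rational $\psi$ lies in every $\Omega_p$.

For $p\notin S_0$ we have the criterion

$$P_p(\psi)\text{ contains a vector of unit norm}\ \Longrightarrow\ \psi\in\Omega_p. \tag{B-1}$$

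Indeed, if $x$ is such a vector, then $s_x$ preserves $\Lambda_p$. By (O2), the integral lattice $P_p(\psi s_x)=s_xP_p(\psi)$ contains $x$. Extend $x$ to an orthogonal basis of it and let $x$ span $\ell_d$.

For $p\in S_0$, the set $\Omega_p$ contains an element of determinant $-\varepsilon$. By the Cartan–Dieudonné theorem, these elements can be written as products of a common number of reflections. Approximating the reflecting vectors gives $\psi_0\in O(V)$ such that the open set

$$W_p=\{u\in V_p:u^2\ne0,\ \psi_0s_u\in\Omega_p\}$$

is nonempty for all $p\in S_0$.

Choose a finite set $S_1\supset S_0$ outside which $\psi_0\Lambda_p=\Lambda'_p$. For $p\in S_1\setminus S_0$, the unimodular lattices $\Lambda_p$ and $\psi_0^{-1}\Lambda'_p$ contain vectors $x$ and $y$ of norm 1. Since $(x-y)^2+(x+y)^2=4$, we may choose the sign of $y$ so that $u=x-y$ has nonzero norm. Then $s_ux=y$, so $x\in P_p(\psi_0s_u)$. By (B-1), $W_p$ is nonempty.

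Choose $u\in V$ lying in $W_p$ for all $p\in S_1$, and put $\psi=\psi_0s_u$. For $p\notin S_1$,

$$P_p(\psi)=\Lambda_p\cap s_u\Lambda_p\supset\Lambda_p\cap u^\perp.$$

By (O3) and (B-1), $\psi\in\Omega_p$ for these primes too. This proves the claim.

**Step 3: the choice of the lines.** Fix a finite set $S\supset S_0$ outside which $\psi\Lambda_p=\Lambda'_p$. For each $p\in S$, choose a nonempty open set $\mathcal N_p$ of orthogonal $d$-tuples of lines for which $(\psi s_{\ell_d};\ell_1,\dots,\ell_d)$ is admissible. Shrink it so that, on $\mathcal N_p$:

- the lattice $P_p=P_p(\psi s_{\ell_d})$ is constant;
- the projections $\pi_{\{j\}}$ are bounded;
- the norm of a generator of $\Lambda_p\cap\ell_j$ has constant valuation $c_{p,j}$.

There is then an integer $m\ge1$ such that, for all $p\in S$ and throughout $\mathcal N_p$,

$$m\Lambda_p\subset P_p,\qquad m\,\pi_{\{j\}}P_p\subset\Lambda_p. \tag{B-2}$$

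Put $C=\prod_{p\in S}\prod_{j<d}p^{c_{p,j}}$.

We choose mutually orthogonal primitive vectors $x_1,\dots,x_{d-1}\in\Lambda$ in turn, subject to three conditions:

1. For each $p\in S$, the lines of $x_1,\dots,x_k$ extend to a tuple in $\mathcal N_p$.
2. No prime outside $S$ divides two of $x_1^2,\dots,x_k^2$.
3. $x_1^2>Cm^4$, and $x_k^2>m^4x_{k-1}^2$ for $k\ge2$.

At stage $k\le d-1$, the new line is taken in the orthogonal complement of the earlier ones, which has dimension at least two. Condition 1 is nonempty at each $p\in S$ by induction. It is open by continuity of the Gram–Schmidt process.

Condition 2 concerns the finitely many primes $p\notin S$ that divide an earlier norm $x_j^2$. At such a prime the other $k-2$ earlier vectors have unit norm. Splitting them off leaves a unimodular lattice of rank $d-k+2\ge3$. By (O3), it contains a vector of unit norm orthogonal to $x_j$. So condition 2 is also nonempty and open at $p$.

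Weak approximation gives infinitely many rational lines satisfying conditions 1 and 2. All but finitely many of them satisfy condition 3.

Let $x_d\in\Lambda$ be primitive and orthogonal to $x_1,\dots,x_{d-1}$. Set $\varphi=\psi s_{x_d}$ and $P=P(\varphi)$. By condition 1, the lines of $x_1,\dots,x_d$ form a tuple in $\mathcal N_p$ for every $p\in S$. For $p\notin S$, (O2) gives

$$P_p(\varphi)=\{x\in\Lambda_p:x\cdot x_d\in x_d^2\,\mathbb Z_p\}
=\mathbb Z_px_d\perp(\Lambda_p\cap x_d^\perp)
=\mathbb Z_px_1\perp\dots\perp\mathbb Z_px_d. \tag{B-3}$$

For the last equality, note that by condition 2 all but at most one of $x_1,\dots,x_{d-1}$ have unit norm and split off. Any remaining one is primitive and generates what is left.

Each $\pi_{I_i}$ thus preserves $P$ at every prime. Hence

$$P=\pi_{I_1}P\perp\dots\perp\pi_{I_n}P,$$

with summands of ranks $r_1,\dots,r_n$.

**Step 4: indecomposability.** In a unimodular lattice, the complement of a primitive vector has determinant equal to the norm of that vector, up to a unit. By (B-3), the integers $x_d^2$ and $\prod_{j<d}x_j^2$ therefore have the same valuations outside $S$. Since $d\ge3$,

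$$x_d^2\ge C^{-1}\prod_{j<d}x_j^2\ge C^{-1}x_1^2x_{d-1}^2>m^4x_{d-1}^2.$$

So $|x_k|>m^2|x_j|$ whenever $k>j$. Moreover, (B-2) and (B-3) give

$$mx_j\in P\subset\tfrac1m\bigoplus_k\mathbb Zx_k. \tag{B-4}$$

Let $\pi$ be the orthogonal projection onto any orthogonal summand of $P$. The vector $\pi(mx_j)$ lies in $P$ and has length at most $m|x_j|$. This is less than $|x_k|/m$ for $k>j$, so by (B-4) it has no component along such $x_k$.

Thus $\pi$ is triangular in an orthogonal basis. Being self-adjoint, it is diagonal, so $\pi=\pi_J$ for some $J$. Admissibility at the primes $p_j$ forces $J$ to be a union of the intervals $I_i$. Each $\pi_{I_i}P$ is therefore indecomposable, and Lemma 1 gives a T-dual background of type exactly $r$.

Finally, (B-4) shows that every nonzero vector of $P$ has length at least $|x_1|/m$. The vector $x_1$ can be taken arbitrarily long with $m$ fixed, so infinitely many non-isometric tori arise. This completes the proof of Theorem 1. ∎
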